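\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Anticomplete planar minors by exchange:\\ A short proof of the induced Erd\H{o}s--P\'osa property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chudnovsky, Reinald and Thomass\'e proved that planar minors have the \emph{induced Erd\H{o}s--P\'osa property}: if $H$ is planar and $G$ has no $k$ pairwise anticomplete $H$-minor models, then $f(k)$ closed neighborhoods meet all $H$-minor models of $G$.

We give a short proof of their theorem. It takes a smallest set of vertices that cuts $G$ into protrusions and performs a single exchange on it. The proof uses no protrusion replacement, no induced grid theorem and no theory of bounded expansion. It also shows that $f$ can be taken to be a polynomial.
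\end{abstract}

\section{Introduction}

By a theorem of Erd\H{o}s and P\'osa~\cite{EP}, a graph either has $k$ disjoint cycles or has $O(k\log k)$ vertices meeting all of its cycles. Robertson and Seymour~\cite{GMV} extended this duality, with a larger bound, to the minor models of any fixed planar graph $H$. The bound $O_H(k\log k)$ was later recovered by Cames van Batenburg, Huynh, Joret and Raymond~\cite{CHJR}.

In the \emph{induced} version of the problem, the packed objects must be pairwise \emph{anticomplete}, that is, disjoint and with no edge between them. In return, one may delete closed neighborhoods instead of vertices. Ahn, Gollin, Huynh and Kwon~\cite{AGHK} proved such a duality for cycles. It is now also known for long holes and thetas~\cite{CMPRR} and for even cycles~\cite{AJKLP}. There are versions at larger distances for cycles~\cite{DJMM}, long cycles~\cite{CDJKMMS} and fat cycles~\cite{ABBD}.

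The induced analogue of the theorem of Robertson and Seymour is due to Chudnovsky, Reinald and Thomass\'e~\cite[Theorem~1]{CRT}. Following them, we call a graph \emph{$kH$-free} if it has no $k$ pairwise anticomplete $H$-minor models. We give a new proof of their theorem, in the following form.

\begin{restatable}{theorem}{thmEP}\label{thm:EP}
For every planar graph $H$ there is a polynomial $f$ such that, for every $k\geq 1$, every $kH$-free graph $G$ has a set $X$ of at most $f(k)$ vertices for which $G\setminus N[X]$ is $H$-minor-free.
\end{restatable}

No bound on $f$ is stated in~\cite{CRT}. The proof given there finds linearly many large protrusions in graphs of bounded tree-width. It transfers this property to $kH$-free graphs without small models, using Korhonen's induced grid theorem~\cite{Kor} and Dvo\v{r}\'ak's theorem on bounded expansion~\cite{Dvo}. It then develops folios for induced minors and deleted neighborhoods, in order to replace a protrusion by a smaller equivalent one. A further argument handles disconnected $H$.

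Our proof has none of these steps. Apart from basic properties of tree-width, it relies only on the grid minor theorem and on the fact that large average degree forces a subdivision of a large clique.

\paragraph{Structure of the paper}
The rest of this introduction outlines the argument and its sources. Section~\ref{sec:prelim} lists the results we quote. Section~\ref{sec:sparse} gives a direct proof of a known sparsity statement. The exchange argument is in Section~\ref{sec:prot}, and Theorem~\ref{thm:EP} is deduced in Section~\ref{sec:EP}.

\subsection{Overview of the proof}

Suppose for now that $H$ is connected. If $G$ has an $H$-minor model of bounded size, we can delete its closed neighborhood and apply induction on $k$. The same works for a model of any size, provided that it lies in the union of a bounded set $X$ and the $H$-minor-free components of $G\setminus X$. Indeed, deleting $N[X]$ cuts these components off, and since they contain no model we may discard them at no cost. There is thus no need to make protrusions smaller. We only have to find such a set $X$.

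Assume that there is none. Let $Z$ be a smallest set such that each component of $G\setminus Z$ is $H$-minor-free and has at most $p$ neighbors. Contracting these components gives a $kH$-free graph without small models, and such graphs are sparse. By counting, we find a set $S$ of $\ell$ vertices of $Z$ which, together with the adjacent components, forms a region with at most $2Dp$ neighbors. Here $D$ depends only on $k$ and $H$.

By our assumption, this region is $H$-minor-free even when its neighbors are added, so it has bounded tree-width. We can therefore cut it into pieces with at most $p$ neighbors each. The number of vertices needed for this depends on the ratio $2D$, but \emph{not on $p$}. We choose $\ell$ larger than this number, and we choose $p$ last. Exchanging $S$ for the cutting vertices then makes $Z$ smaller, a contradiction.

\paragraph{Sources.}
Playing small models against protrusions is the strategy of~\cite{CRT} and, for disjoint models, of~\cite{FJW,CHJR}. From~\cite{CRT} we also keep the idea of contracting protrusions and grouping vertices by their neighborhoods in the resulting sparse graph. The set $Z$ is the central part of a protrusion decomposition, a notion from kernelization~\cite{BFLPST,KLPRRSS}, and local improvements of such decompositions are used for algorithmic purposes in~\cite{BHJK}. The two proofs in Section~\ref{sec:sparse} adapt arguments from~\cite{NSS} and~\cite{Gaj}. Our contribution is Theorem~\ref{thm:small} and its proof by exchange.

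\paragraph{Concluding remarks.}
The degree of our polynomial depends on $H$, and we do not know whether $O_H(k\log k)$ neighborhoods suffice. The paper~\cite{CRT} also contains a logarithmic bound on hitting sets in sparse $kH$-free graphs and an algorithm for Maximum Independent Set. We do not revisit these two results.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For $X\subseteq V(G)$, the \emph{neighbors} of $X$ are the vertices outside $X$ adjacent to some vertex of $X$. They form the set $N(X)$, and $N[X]:=X\cup N(X)$. We identify a component with its vertex set, and a minor model with the union of its branch sets. As in~\cite{CRT}, the \emph{$H$-girth} of $G$ is the least number of vertices in an $H$-minor model, or infinity if there is no model. Note that deleting vertices and contracting edges preserve $kH$-freeness.

We quote three classical results.

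\begin{theorem}[Robertson and Seymour~\cite{GMV}]\label{thm:grid}
For every planar graph $H$ there is an integer $w$ such that all $H$-minor-free graphs have tree-width less than $w$.
\end{theorem}

\begin{lemma}[Robertson and Seymour~\cite{GMII}]\label{lem:sep}
Let $J$ have tree-width less than $w$ and let $W\subseteq V(J)$. Then we can write $V(J)=V_1\cup V_2$ with $|V_1\cap V_2|\leq w$, so that $V_1\setminus V_2$ and $V_2\setminus V_1$ are anticomplete and each contain at most $\frac23|W|$ vertices of $W$.
\end{lemma}

\begin{theorem}[Mader~\cite{Mad}]\label{thm:mader}
For every $q$ there is a number $a(q)$ such that every $n$-vertex graph with no subdivision of $K_q$ as a subgraph has at most $a(q)n$ edges.
\end{theorem}

One can take $a(q)=O(q^2)$~\cite{BT,KS}. This is needed only to make $f$ a polynomial.

From now on we fix a non-empty planar graph $H$ and the following parameters.
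\begin{itemize}
\item $w\geq 2$ is given by Theorem~\ref{thm:grid}. Thus an $n$-vertex $H$-minor-free graph has at most $wn$ edges. Moreover, $H$ is a minor of $K_{w,w}$, which has tree-width $w$.
\item $g:=2w^2+2w$ is our threshold for the $H$-girth.
\end{itemize}
All polynomials and implicit constants may depend on $H$.

\section{Sparsity}\label{sec:sparse}

The purpose of this section is Lemma~\ref{lem:sparse}. Except for its polynomial bound, it follows from~\cite{Dvo,Gaj}, which is how it is obtained in~\cite{CRT}. A reader who accepts it can move on to Section~\ref{sec:prot}.

We start with the number of edges. A linear bound is a consequence of a theorem of K\"uhn and Osthus~\cite{KO}. Our proof follows a scheme of Nguyen, Scott and Seymour~\cite{NSS}, with a smallest subdivision in place of their smallest dense set.

\begin{lemma}\label{lem:edges}
There are numbers $d_k=O(k^{w+1})$ such that every $kH$-free graph $G$ with $n$ vertices and no $K_{w,w}$ subgraph has at most $d_kn$ edges.
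\end{lemma}

\begin{proof}
We use induction on $k$, with $d_1:=w$. Let $k\geq 2$, and let $K$ be the disjoint union of $r:=2wk$ copies of $K_{w,w}$. Set $a:=a(2wr)$, $b:=5rw^2$ and
\[
d_k:=a+1+b+wb^w+\tfrac{k}{k-1}\,d_{k-1}.
\]
Then $d_k/k-d_{k-1}/(k-1)=O(k^{w-1})$, so $d_k=O(k^{w+1})$.

By Theorem~\ref{thm:mader} we may assume that $G$ contains a subdivision of $K$. Choose one with as few vertices as possible, let $F$ be its vertex set, and let $M_1,\dots,M_r$ be its components. Deleting any vertex from $G[F]$ leaves no subdivision of $K$, so $G[F]$ has at most $(a+1)n$ edges.

For $v\notin F$, let $F_v$ be the set of vertices of $F$ with a neighbor in $N[v]\setminus F$. Any two vertices of $F_v$ are joined by a path with at most three internal vertices, all outside $F$. Hence each of the $rw^2$ paths representing the edges of $K$ contains at most five vertices of $F_v$, as otherwise it could be shortened. So $|F_v|\leq b$.

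Let $Y$ be the set of vertices outside $F$ with at least $w$ neighbors in $F$, and let $v\notin F$. Each neighbor of $v$ in $Y$ has at least $w$ neighbors in $F_v$, and any $w$ vertices have fewer than $w$ common neighbors. Thus $v$ has at most $wb^w$ neighbors in $Y$, and it has at most $b$ in $F$. Altogether, at most $(a+1+b+wb^w)n$ edges have an end in $F\cup Y$.

Every other edge meets fewer than $2w=r/k$ of the sets $N[M_i]$. So for some $i$, at least a fraction $\frac{k-1}{k}$ of these edges lie in $G\setminus N[M_i]$. This graph is $(k-1)H$-free, because $M_i$ contains an $H$-minor model. Hence there are at most $\frac{k}{k-1}d_{k-1}n$ such edges.
\end{proof}

We pass from edges to neighborhoods by a contraction argument of Gajarsk\'y et al.~\cite{Gaj}.

\begin{lemma}\label{lem:sparse}
There is a positive integer $c=c(k)$, bounded by a polynomial in $k$, such that every $kH$-free graph $G$ with $H$-girth more than $g$ satisfies the following.
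\begin{enumerate}[label=\textup{(\alph*)}]
\item $|E(G)|\leq c|V(G)|$.
\item For every $A\subseteq V(G)$, there are at most $c|A|$ distinct non-empty sets $N(v)\cap A$ with $v\notin A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d:=\lceil d_k\rceil$ and $c:=d+(2d+1)^{2w}$. Since $G$ has no $K_{w,w}$ subgraph, Lemma~\ref{lem:edges} gives~(a).

For (b), we grow a star around each vertex of $A$, starting from the vertex alone. Consider the vertices $v\notin A$ in turn. If $v$ has two neighbors in $A$ whose stars are currently anticomplete, add $v$ to one of these two stars. Otherwise delete $v$. At the end, contract the stars to obtain a $kH$-free graph $J$ on $A$. It has no $K_{w,w}$ subgraph, since the $2w$ centers and the ends of $w^2$ edges between the stars would form a $K_{w,w}$-minor model in $G$ on at most $g$ vertices. So Lemma~\ref{lem:edges} applies to all induced subgraphs of $J$.

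Each vertex added to a star creates a new edge of $J$, so at most $d|A|$ vertices are added. For each deleted vertex $v$, the set $N(v)\cap A$ is a clique of $J$, and so has fewer than $2w$ vertices. Order $A$ so that each vertex has at most $2d$ later neighbors in $J$. Counting the non-empty cliques by their first vertex shows that there are at most $(2d+1)^{2w}|A|$ of them.
\end{proof}

\section{Protrusions}\label{sec:prot}

We first cut a graph of bounded tree-width into pieces with few neighbors, by the usual recursion on balanced separators. What matters is that the bound on $|T|$ does not involve $p$.

\begin{lemma}\label{lem:split}
Let $j\geq 0$ and $p\geq 12w$ be integers, let $J$ have tree-width less than $w$, and let $W\subseteq V(J)$ satisfy $|W|\leq (4/3)^jp$. Then there is a set $T\subseteq V(J)$ with $|T|\leq (2^j-1)w$ such that every component of $J\setminus(W\cup T)$ has at most $p$ neighbors in $J$.
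\end{lemma}

\begin{proof}
For $j=0$ take $T=\emptyset$. For $j\geq 1$, take $V_1,V_2$ from Lemma~\ref{lem:sep} and let $W_i:=(W\cap V_i)\cup(V_1\cap V_2)$. Then
\[
|W_i|\leq \tfrac23(4/3)^jp+\tfrac1{12}p\leq (4/3)^{j-1}p,
\]
so induction gives a set $T_i$ for $J[V_i]$ and $W_i$. Let $T:=T_1\cup T_2\cup(V_1\cap V_2)$, which has size at most $2(2^{j-1}-1)w+w=(2^j-1)w$. Each component of $J\setminus(W\cup T)$ is a component of $J[V_i]\setminus(W_i\cup T_i)$ for some $i$, and has all its neighbors in $V_i$.
\end{proof}

Let $\mathcal L$ be a non-empty list of components of $H$, with repetitions allowed. A set $B\subseteq V(G)$ is \emph{tame} if $G[B]$ has no member of $\mathcal L$ as a minor. Subsets of tame sets are tame, and a tame set induces an $H$-minor-free graph. For $X\subseteq V(G)$, let $\overline X$ be the union of $X$ and all tame components of $G\setminus X$. The next theorem finds a model that is small once protrusions are ignored.

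\begin{theorem}\label{thm:small}
There is a number $s=s(k)$, bounded by a polynomial in $k$, such that the following holds for every $\mathcal L$. If $G$ is $kH$-free and $V(G)$ is not tame, then there is a set $X$ of at most $s$ vertices such that $\overline X$ is not tame.
\end{theorem}

\begin{proof}
Take $c$ from Lemma~\ref{lem:sparse}, let $D:=4c(c+1)$, and let $j$ be the least integer with $(4/3)^j\geq 2D$. Set
\[
\ell:=2^jw,\qquad p:=cD\ell^2,\qquad s:=(g+3D)p.
\]
Note that $p\geq 12w$. Since $2<(4/3)^3$, we have $\ell=O(D^3)$, so $s$ is bounded by a polynomial in $k$. Suppose for a contradiction that
\begin{equation}\label{eq:tame}
\overline X\text{ is tame whenever }|X|\leq s. \tag{$*$}
\end{equation}

Call $Z\subseteq V(G)$ a \emph{core} if every component of $G\setminus Z$ is tame and has at most $p$ neighbors. For instance, $V(G)$ is a core. Let $Z$ be a smallest core and let $z:=|Z|$. As $\overline Z=V(G)$ is not tame, we have $z>s\geq 4\ell$. We will use twice that for $X\subseteq Z$, every component $C$ of $G\setminus Z$ with $N(C)\subseteq X$ is a tame component of $G\setminus X$, and so lies in $\overline X$.

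\medskip\noindent\emph{Contracting.}
Among the components of $G\setminus Z$, keep one for each non-empty neighborhood that occurs, and delete all others. Contract each kept component to a vertex. This gives a $kH$-free graph $G'$ on $Z\cup U$, where the set $U$ of new vertices is independent and its vertices have degree at most $p$.

The $H$-girth of $G'$ is more than $g$. Indeed, suppose that $M$ is an $H$-minor model in $G'$ with $|M|\leq g$, and let $X:=(M\cap Z)\cup N_{G'}(M\cap U)$. Then $|X|\leq gp\leq s$, and uncontracting $M$ gives an $H$-minor model inside $\overline X$, contrary to~\eqref{eq:tame}.

Thus Lemma~\ref{lem:sparse} applies to $G'$. Part (b) gives $|U|\leq cz$, and then part (a) gives
\[
|E(G')|\leq c(c+1)z=Dz/4 .
\]

\noindent\emph{Counting.}
It follows that at least $z/2$ vertices of $Z$ have degree at most $D$ in $G'$. It also follows that the set $A$ of vertices of $U$ with degree more than $p/\ell=cD\ell$ has size at most $z/(4c\ell)$. By Lemma~\ref{lem:sparse}(b), the vertices of $Z$ have at most $c|A|+1\leq z/(2\ell)$ distinct neighborhoods in $A$. Hence there is a set $S\subseteq Z$ of exactly $\ell$ vertices, each of degree at most $D$ in $G'$, and all with the same neighborhood in $A$.

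Back in $G$, let $R$ be the union of $S$ and all components of $G\setminus Z$, kept or not, that have a neighbor in $S$. Let $W:=N_G(R)$, which is a subset of $Z\setminus S$. In $G'$, every vertex of $W$ is a neighbor of $S$ or is adjacent to a neighbor of $S$ in $U$. Now $S$ has at most $D$ neighbors in $A$, each accounting for at most $p$ vertices of $W$. It has at most $\ell D$ other neighbors in $G'$, each accounting for at most $p/\ell$ vertices of $W$. Therefore
\[
|W|\leq Dp+\ell D\cdot p/\ell=2Dp\leq(4/3)^jp .
\]

\noindent\emph{Exchanging.}
We have $R\cup W\subseteq\overline{S\cup W}$ and $|S\cup W|\leq \ell+2Dp\leq s$. By~\eqref{eq:tame}, the set $R\cup W$ is tame, so $J:=G[R\cup W]$ has tree-width less than $w$. Apply Lemma~\ref{lem:split} to $J$ and $W$. The resulting set $T$ has fewer than $2^jw=|S|$ vertices, so
\[
Z':=(Z\setminus S)\cup T
\]
is smaller than $Z$. Since $N_G(R)=W\subseteq Z'$, each component $C$ of $G\setminus Z'$ is either disjoint from $R$ or contained in $R$. In the first case, $C$ is a component of $G\setminus Z$. In the second case, $C$ is a component of $J\setminus(W\cup T)$, and all its neighbors in $G$ belong to $J$. In both cases $C$ is tame and has at most $p$ neighbors. Thus $Z'$ is a core, contradicting the choice of $Z$.
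\end{proof}

\section{Induced Erd\H{o}s--P\'osa property}\label{sec:EP}

It remains to collect models greedily, one component of $H$ at a time.

\thmEP*

\begin{proof}
Let $G_1:=G$, and let $\mathcal L_1$ list each component of $H$ exactly $k$ times. At step $i$, we have an induced subgraph $G_i$ of $G$ and a list $\mathcal L_i$. If no member of $\mathcal L_i$ is a minor of $G_i$, we stop. Otherwise, Theorem~\ref{thm:small} gives $X_i\subseteq V(G_i)$ with $|X_i|\leq s(k)$ such that $\overline{X_i}$, taken with respect to $G_i$ and $\mathcal L_i$, contains a model $M_i$ of some entry of $\mathcal L_i$. Remove this one entry to obtain $\mathcal L_{i+1}$, and let
\[
G_{i+1}:=G_i\setminus\bigl(\overline{X_i}\cup N[X_i]\bigr).
\]

The set $\overline{X_i}$ is anticomplete to $V(G_{i+1})$, so the models $M_1,M_2,\dots$ are pairwise anticomplete. If the list became empty, they could be grouped into $k$ pairwise anticomplete $H$-minor models. Hence we stop at some step $t\leq k|V(H)|$ with $\mathcal L_t$ non-empty. Let $H_0$ be a member of $\mathcal L_t$, and thus of every earlier list, and let $X:=X_1\cup\dots\cup X_{t-1}$.

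Suppose that $G\setminus N[X]$ contains an $H_0$-minor model $M$. Since $H_0$ is connected, so is $G[M]$. If $M\subseteq V(G_i)$ for some $i<t$, then $M$ lies in one component of $G_i\setminus X_i$, and this component is not tame. So $M$ avoids $\overline{X_i}$, and $M\subseteq V(G_{i+1})$. By induction $M\subseteq V(G_t)$, which contradicts the stopping rule.

Thus $G\setminus N[X]$ has no $H_0$-minor, and therefore no $H$-minor. Finally, $|X|\leq k|V(H)|\,s(k)$, which is bounded by a polynomial in $k$.
\end{proof}

\end{document}
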